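\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\GB}{R^2_{\rm GB}}
\newcommand{\MM}{\mathcal{M}}

\title{\Large\bf Exact bounds on the shadows of static\\ Einstein-dilaton-Gauss-Bonnet black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Numerical studies of selected couplings indicate that Einstein-dilaton-Gauss-Bonnet (EdGB) black holes (BHs) cast slightly \textit{smaller} shadows than vacuum BHs of the same mass. We prove this for all static, spherically symmetric solutions of the fully non-linear equations. For every positive Gauss-Bonnet parameter, every dilaton coupling and every branch, the shadow radius $\eta_c$ and the mass $M$ obey
\[
4.918\,M<\sqrt2\,(1+\sqrt2)^{\sqrt2}\,M<\eta_c<3\sqrt3\,M ,
\]
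so the deficit is always below $5.4\%$. The result extends to observers at finite distance and to all convex monotone coupling functions. The upper bound holds for any monotone coupling, provided that the radial equations are non-degenerate. No energy condition is assumed: the proofs rest on two quasi-local masses which increase outwards even where the effective energy density is negative. They also show that the Komar mass inside any sphere is less than $M$, as had been suggested for the light rings. Finally, we construct non-monotone couplings whose BHs have shadows \textit{larger} than the Schwarzschild one.
\end{abstract}

\section{Introduction}

The Gauss-Bonnet (GB) invariant affects four-dimensional gravity when it is multiplied by a function $f(\phi)$ of a scalar field, and the field equations then remain of second order. The string-motivated choice $f=\alpha e^{-\gamma\phi}$ defines the Einstein-dilaton-Gauss-Bonnet (EdGB) model. Its static black holes (BHs) were found in~\cite{Kanti} and its rotating ones in~\cite{KKR}. Neither family is known in closed form.

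\bigskip

Cunha, Herdeiro, Kleihaus, Kunz and Radu~\cite{Cunha} computed the shadows of rotating solutions with $\gamma=1$ and of static solutions with $\gamma\in\{0.5,1,2,5,10\}$. Every shadow in their sample was smaller than that of the vacuum BH with the same mass and spin, by at most about $2\%$. They suggested an explanation, namely that the Komar energy inside the light rings is always less than the total mass. They also found that the largest deviation grows as $\gamma$ decreases, which leaves open how large it can become.

\bigskip

Later work has used small-coupling expansions~\cite{AY}, analytical fits to numerical metrics~\cite{KPZ}, and numerical surveys of other couplings~\cite{CHR,APK,Yang}. Antoniou, Papageorgiou and Kanti~\cite{APK} found smaller shadows for linear, quadratic and exponential $f$. They attributed this, heuristically, to the negative effective energy density at the horizon, a feature which does not depend on the form of $f$. For non-linearly scalarized BHs, Yang~\cite{Yang} has recently found deficits of up to $21.7\%$. To our knowledge, neither the sign of the deviation nor a limit on its size has been proved at finite coupling.

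\bigskip

There are such proofs in General Relativity with matter. Under suitable energy conditions, the light rings of a static spherical BH have radius at most $3M$ and its shadow has radius at most $3\sqrt3M$~\cite{Hod,CGP,YL}. For the first bound it is enough that the null energy condition holds outside the outermost light ring~\cite{YL}. These theorems do not settle the EdGB case. The effective stress tensor violates the energy conditions near the horizon, and the extent of the violation is not known before the equations are solved.

\bigskip

In this paper we work directly with the non-linear equations for static, spherically symmetric BHs and obtain three results.
\begin{enumerate}
\item For a monotone coupling, the shadow is smaller than the Schwarzschild one for every static observer beyond $r=3M$ (Theorem~\ref{upper}). A non-degeneracy assumption is needed only if $f$ is not convex.
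\item For a convex monotone coupling, the shadow radius has an explicit lower bound, which always exceeds $94.6\%$ of the Schwarzschild value (Theorem~\ref{lower}). This covers EdGB for all $\alpha>0$ and $\gamma\ne0$, as well as the shift-symmetric theory.
\item There are smooth non-monotone couplings with BHs whose shadows are larger than the Schwarzschild one (Theorem~\ref{larger}).
\end{enumerate}
Rotating solutions are not treated here.

\bigskip

Section~\ref{model} contains the field equations, the sign properties of their solutions and two monotone masses. The three theorems are proved in Section~\ref{shadows}, and Section~\ref{discussion} comments on their scope.

\section{The model and solutions}\label{model}

\subsection{The field equations and general results}

With $G=c=1$, the action is
\begin{equation}
S=\frac1{16\pi}\int d^4x\sqrt{-g}\left[R-\frac12(\partial\phi)^2+f(\phi)\GB\right],
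\end{equation}
where $\GB=R_{\mu\nu\rho\sigma}R^{\mu\nu\rho\sigma}-4R_{\mu\nu}R^{\mu\nu}+R^2$ and $f$ is of class $C^2$. We use the proper distance $\ell$ from the horizon as radial coordinate,
\begin{equation}
ds^2=-N(\ell)^2dt^2+d\ell^2+r(\ell)^2d\Omega^2,\qquad \phi=\phi(\ell).
\end{equation}
A dot denotes $d/d\ell$, and $f'=df/d\phi$. Let $\psi=f(\phi(\ell))$ and
\begin{equation}\label{vars}
\begin{gathered}
p=\dot r,\qquad q=1-p^2,\qquad y=\frac{r\dot N}{N},\qquad s=\frac{r^2\dot\phi^2}{4},\\
v=-\frac{4\dot\psi}{r},\qquad h=1+vp,\qquad F=1-4\ddot\psi .
\end{gathered}
\end{equation}
For this metric $Nr^2\GB=-8\,d(q\dot N)/d\ell$, that is,
\begin{equation}\label{GB}
r^4\GB=8\left(2py\,r\dot p-q\,\frac{r^2\ddot N}{N}\right).
\end{equation}
Up to a total derivative, the reduced Lagrangian is therefore
\[
L=2N(1+\dot r^2)+4r\dot r\dot N-\tfrac12Nr^2\dot\phi^2+8\dot\psi\dot N(1-\dot r^2).
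\]
The field equations are the vanishing of the radial Hamiltonian and the Euler-Lagrange equations for $N$, $r$ and $\phi$:
\begin{align}
s+q(1+vy)&=2pyh, \label{C}\\
qF-2h\,r\dot p&=s, \label{EN}\\
h\,\frac{r^2\ddot N}{N}+(1+vy)\,r\dot p+pyF&=-s, \label{Er}\\
\frac{d}{d\ell}\big(Nr^2\dot\phi\big)&=-Nr^2f'\GB=8f'\frac{d}{d\ell}\big(q\dot N\big). \label{Ephi}
\end{align}
The last three are linear in $(r\dot p,\ r^2\ddot N/N,\ \ddot\phi)$. After dividing \eqref{Ephi} by $Nr^2$ and using \eqref{C}, their determinant is $-2\Delta$, where
\begin{equation}\label{Delta}
\Delta=h^2-\frac{16f'^2\,q\,(6pyh-s)}{r^4}.
\end{equation}
The radial system is thus non-degenerate precisely where $\Delta\neq0$.

\subsection{The static black holes}

By a \textit{static BH} we mean a solution with $N,r,\phi\in C^2[0,\infty)$, with $N,r>0$ for $\ell>0$, and with the following boundary behaviour. At the horizon $\ell=0$,
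\[
N=0,\qquad \dot N=\kappa>0,\qquad r=r_H>0,\qquad \phi=\phi_H,\qquad \dot r=\dot\phi=0 .
\]
As $\ell\to\infty$,
\[
N\to1,\qquad \dot r\to1,\qquad r^2\dot N\to M,\qquad \phi\to0,\qquad r^2\dot\phi\to D .
\]
Here $M$ is the ADM mass and $D$ the scalar charge. At infinity $q,y,s,v\to0$ and $\Delta\to1$.

We call the coupling \textit{monotone} if $f'(\phi(\ell))\ne0$ for $0\le\ell<\infty$. We call it \textit{convex} if $f''(\phi(\ell))\ge0$ there. The EdGB coupling with $\alpha>0$, $\gamma\neq0$ has both properties on every solution, and so does a non-constant linear coupling. The usual scalarization couplings are monotone on nodeless solutions.

The strength of the GB term at the horizon is measured by
\begin{equation}
\tau=\frac{96f'(\phi_H)^2}{r_H^4},
\end{equation}
which equals $96\alpha^2\gamma^2e^{-2\gamma\phi_H}/r_H^4$ in EdGB.

\begin{lemma}\label{signs}
Consider a static BH with a monotone coupling. Assume either that the coupling is convex or that $\Delta\ne0$ for $\ell>0$. Then $0<\tau\le1$, and $p,q,y,v$ are positive for all $\ell>0$.
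\end{lemma}

\begin{proof}
As $\ell\to0$ we have $s\to0$, $q,h\to1$ and $1+vy\to F_H\equiv F(0)$. Equations \eqref{C}--\eqref{Er} then give
\[
py\to \tfrac12F_H,\qquad r\dot p\to\tfrac12F_H,\qquad r^2\ddot N/N\to-F_H^2 ,
\]
so that $r^4\GB\to12F_H^2$. Equation \eqref{Ephi} becomes $2\ddot\phi=-f'\GB$, whence
\begin{equation}\label{horizon}
F_H=1+\tfrac14\tau F_H^2 .
\end{equation}
A real root requires $\tau\le1$, which is the regularity condition of~\cite{Kanti}. Since $\tau>0$, either root has $F_H>1$. Thus $\dot p(0)>0$ and $\ddot\psi(0)<0$, and all four functions are positive for small $\ell$.

Suppose that one of them vanishes for the first time at $\ell_1$. On $(0,\ell_1]$ we have $h\geq1$, and \eqref{EN} gives
\[
\dot q=\frac{p\,(s-qF)}{rh}\ge-\frac{pF}{rh}\,q .
\]
Hence $q(\ell_1)>0$ by Gronwall's inequality, and then $py>0$ at $\ell_1$ by \eqref{C}. So it is $v$ that vanishes. It follows that $\dot\phi=0$ and $\ddot\psi\ge0$ at $\ell_1$, and in particular $F\le1$ there.

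On the other hand, at $\ell_1$ equations \eqref{C}--\eqref{Er} reduce to $2py=q$, $2r\dot p=qF$ and $r^2\ddot N/N=-qF$. Therefore $r^4\GB=12q^2F$, and $\ddot\phi=-f'\GB$ yields
\[
F\Delta=1,\qquad \Delta=1-\frac{48f'^2q^2}{r^4}<1 .
\]
This contradicts $F\le1$ if $\Delta(\ell_1)>0$. If $\Delta$ has no zero, it is positive because it tends to $1$ at infinity. If the coupling is convex, then $d(f'^2)/d\ell=2f''\dot\psi\le0$ on $(0,\ell_1)$. Together with $q\le1$ and $r>r_H$, this gives $\Delta(\ell_1)\ge1-\tau/2>0$.
\end{proof}

The effective energy density is proportional to $q-2r\dot p$, which equals $1-F_H<0$ at the horizon. The Misner-Sharp mass $rq/2$ therefore starts by decreasing, and we need a replacement for it.

\subsection{Two monotone masses}

The momenta conjugate to $N$ and $r$ are $4rX$ and $4NY$, where
\begin{equation}
X=p-\tfrac12vq,\qquad Y=p+yh .
\end{equation}
In terms of them, \eqref{EN} and \eqref{Er} read $d(2rX)/d\ell=1+p^2-s$ and $d(NY)/d\ell=N(py-s)/r$. Equivalently,
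\begin{equation}\label{XY}
r\dot X=\tfrac12(qh-s),\qquad r\dot Y=-s-y^2h .
\end{equation}
The advantage of this form is that $\ddot\psi$, whose sign is unknown, does not appear on the right. Let
\begin{equation}
w=Y-X=yh+\tfrac12vq .
\end{equation}
Subtracting the two equations \eqref{XY} and eliminating $s$ with \eqref{C} gives
\begin{equation}\label{wdot}
r\dot w=qvy-(y+p)\,w .
\end{equation}
We now define
\begin{equation}
K=Nrw,\qquad \MM=\frac{rw}{Y+w}.
\end{equation}
Both equal $M$ in the Schwarzschild spacetime. The first is a generalized Komar mass, of the kind that underlies Smarr relations in these theories (see e.g.~\cite{BCL}).

\begin{lemma}\label{masses}
The field equations imply
\begin{equation}\label{mono}
\dot K=Nqvy,\qquad (Y+w)^2\dot\MM=ws+pw(w-y)+qvyY .
\end{equation}
Under the assumptions of Lemma~\ref{signs} both masses increase strictly, and for $\ell>0$
\begin{equation}\label{range}
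\kappa r_H^2<K<M,\qquad \tfrac12r_H<\MM<M .
\end{equation}
\end{lemma}

\begin{proof}
The first identity follows from $\dot K=N[(y+p)w+r\dot w]$ and \eqref{wdot}. For the second, \eqref{XY} and \eqref{wdot} give
\begin{align*}
(Y+w)^2\dot\MM&=pw(Y+w)+Yr\dot w-wr\dot Y\\
&=pw^2-yw(Y-yh)+ws+qvyY,
\end{align*}
and $Y-yh=p$. Since $w-y=v(py+q/2)$, both derivatives are positive by Lemma~\ref{signs}.

At the horizon $y\to\infty$, while $w/y\to1$, $Y/y\to1$ and $Ny\to\kappa r_H$. At infinity $rw\to M$ and $Y\to1$. These limits give \eqref{range}.
\end{proof}

\section{Shadows}\label{shadows}

\subsection{Light rings}

A null geodesic with impact parameter $\eta$ is confined to the region $N/r\le1/\eta$. Light rings are the critical points of $N/r$, that is, the points where
\begin{equation}
x\equiv\frac{d\ln N}{d\ln r}=\frac yp
\end{equation}
equals $1$. The function $N/r$ vanishes at the horizon and at infinity. Its largest value fixes the shadow radius $\eta_c$ seen from far away:
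\begin{equation}
\frac1{\eta_c}=\max_{r>r_H}\frac Nr .
\end{equation}
We do not assume that the light ring is unique.

A static observer at perimetral radius $\tilde R$, outside all light rings, sees a shadow of angular radius $\beta<\pi/2$, with
\begin{equation}\label{beta}
\sin\beta=\eta_c\,N(\tilde R)/\tilde R .
\end{equation}
From here on $N$ is regarded as a function of $r$. A subscript $S$ refers to the Schwarzschild BH with the same $M$ and $\tilde R$, so that $N_S=\sqrt{1-2M/r}$. The relative deviation computed in~\cite{Cunha} for static BHs is $\delta_r=\beta/\beta_S-1$.

As in the energy-condition proofs~\cite{YL}, we compare $N$ with $N_S$. Here the comparison comes from Lemma~\ref{masses}.

\begin{theorem}\label{upper}
Consider a static BH with a monotone coupling. Assume either that the coupling is convex or that $\Delta\ne0$ outside the horizon. Then:
\begin{enumerate}
\item[(i)] $r_H<2M$, and the Komar mass $r^2\dot N$ inside every sphere is less than $M$;
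\item[(ii)] $N/N_S$ decreases strictly to $1$ on $r>2M$, and every light ring has $r<3M$;
\item[(iii)] $\eta_c<3\sqrt3M$, and $\beta<\beta_S$ for every $\tilde R>3M$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) follows from \eqref{range} and $r^2\dot N=Nry\le K$.

Since $X<p$ and $y<w$,
\[
x\,(r-2M)<x\,(r-2\MM)=\frac yp\,\frac{rX}{Y+w}<\frac{rw}{Y+w}=\MM<M .
\]
For $r>2M$ this says $x<M/(r-2M)=d\ln N_S/d\ln r$. In particular $x<1$ for $r\ge3M$, which proves (ii).

Finally, $1/\eta_c\ge N(3M)/3M$ and $N_S(3M)=1/\sqrt3$. Hence
\[
\frac{\eta_c}{3\sqrt3M}\le\frac{N_S(3M)}{N(3M)}<1,\qquad
\frac{\sin\beta}{\sin\beta_S}\le\frac{N_S(3M)}{N(3M)}\,\frac{N(\tilde R)}{N_S(\tilde R)}<1 . \qedhere
\]
\end{proof}

\subsection{Characterizing the shadow}

For a lower bound we need to control $N/r$ from above. It is convenient to use $w$ as the radial variable. Set
\begin{equation}\label{Gamma}
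\rho=\frac{vq}{2yh},\qquad \Gamma=yh(1-\rho^2)+ph(1+\rho)^2 ,
\end{equation}
so that $w=yh(1+\rho)$. Suppose that $p,y,h>0$ and $|\rho|<1$ outside the horizon. Equation \eqref{wdot} and the first identity in \eqref{mono} can be written as
\[
r\dot w=-\frac{y\,\Gamma}{1+\rho}<0,\qquad r\frac{d}{d\ell}\ln\frac{N^2}{K}=\frac{2y}{1+\rho}.
\]
Thus $w$ decreases from $\infty$ to $0$, and $d\ln(N^2/K)/dw=-2/\Gamma$. Since $N/r=wN^2/K$, and $N^2/K\to1/M$ at infinity, we obtain the exact formula
\begin{equation}\label{exact}
\frac{MN}{r}=w\,\exp\left(-\int_0^w\frac{2\,d\bar w}{\Gamma(\bar w)}\right).
\end{equation}
Its maximum is $M/\eta_c$. The definition \eqref{Gamma} also gives
\begin{equation}\label{Gx}
\Gamma-2w=w(1+\rho)\left(\frac1x-1\right),
\end{equation}
so the light rings are the points where $\Gamma=2w$.

If $v=0$, the constraint \eqref{C} gives $\Gamma=p+w=\sqrt{1+w^2+s}$. The Schwarzschild BH therefore has $\Gamma^2=1+w^2$. The Fisher-Janis-Newman-Winicour (FJNW) solution with a free scalar~\cite{FJNW} has $\Gamma^2=1+(1+\sigma)w^2$, with $\sigma=D^2/4M^2$. We shall bound $\Gamma$ by a profile of this form.

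\subsection{Static EdGB BHs and other convex couplings}

\begin{theorem}\label{lower}
Consider a static BH with a convex monotone coupling, for instance any static EdGB BH with $\alpha>0$ and $\gamma\neq0$. Then $|D|<\sqrt{2\tau/3}\,M$ and
\begin{equation}\label{band}
\mathcal B(\tau)<\frac{\eta_c}{M}<3\sqrt3,\qquad
\mathcal B(\tau)=\sqrt{3-\tau}\left(\frac{2+\sqrt{1+\tau}}{2-\sqrt{1+\tau}}\right)^{1/\sqrt{1+\tau}} .
\end{equation}
The function $\mathcal B$ decreases from $\mathcal B(0)=3\sqrt3$ to $\mathcal B(1)=\sqrt2(1+\sqrt2)^{\sqrt2}\simeq4.9186$. For every $\tilde R>3M$,
\begin{equation}\label{angles}
0.9465<\frac{\mathcal B(\tau)}{3\sqrt3}<\frac{\sin\beta}{\sin\beta_S}<1 .
\end{equation}
\end{theorem}

The proof uses two lemmas. The first carries the horizon condition outwards by means of the monotone masses.

\begin{lemma}\label{local}
For a convex monotone coupling, $|D|<\sqrt{2\tau/3}\,M$, and outside the horizon
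\begin{equation}\label{localb}
s+qvy\le\frac\tau6w^2,\qquad v\le\frac{4\tau}{3}\,\frac{w^3}{(Y+w)^2},\qquad v\le\frac w3,\qquad 0<\rho\le\frac15 .
\end{equation}
\end{lemma}

\begin{proof}
Replacing $\phi$ by $-\phi$ if necessary, take $f'>0$. Then $\dot\phi<0$ and $f'\le f'(\phi_H)$. By \eqref{Ephi},
\[
\frac{d}{d\ell}\left(-Nr^2\dot\phi+8f'q\dot N\right)=8f''\dot\phi\,q\dot N\le0 .
\]
For linear $f$ this is the conservation law that relates the scalar charge to the surface gravity~\cite{PS}. Let $c=\sqrt{2\tau/3}$, so that $8f'(\phi_H)=c\,r_H^2$. Integration from the horizon gives
\[
-Nr^2\dot\phi+8f'q\dot N\le c\,\kappa r_H^2<cK .
\]
At infinity the first inequality yields $|D|\le c\,\kappa r_H^2<cM$. At a finite point, division by $Nr$ yields
\[
2\sqrt s+\frac{8f'}{r^2}\,qy\le c\,w .
\]
We multiply by $\sqrt s$ and use $v=8f'\sqrt s/r^2$ to find
\[
2s+qvy\le cw\sqrt s\le s+\tfrac14c^2w^2 .
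\]
This is the first bound in \eqref{localb}.

Moreover $\sqrt s\le cw/2$, and therefore $v\le\frac\tau3\,w\,(r_H/r)^2$. The two bounds on $v$ follow from $r_H<2\MM$ and from $r_H<r$, $\tau\le1$. Finally, $\rho/(1+\rho)=vq/2w\le1/6$.
\end{proof}

The second lemma is an algebraic consequence of \eqref{C} and \eqref{localb}.

\begin{lemma}\label{algebra}
For a convex monotone coupling, $\Gamma^2<1+(1+\tau)w^2$ at every point where $x\le1$.
\end{lemma}

\begin{proof}
Put
\[
\epsilon=vp=h-1,\qquad E=xh\le h,\qquad \chi=\frac wp=E(1+\rho),\qquad n=1+2E .
\]
The constraint \eqref{C} implies $q\le2pyh$, so $\rho\le\epsilon$. It can also be written as $p^2n=1+s+qvy$. Hence Lemma~\ref{local} gives
\begin{equation}\label{ab}
p^2\left(n-\frac\tau6\chi^2\right)\le1,\qquad \epsilon\le\frac{4\tau}3\,\frac{p^2\chi^3}{(1+E+\chi)^2}.
\end{equation}

\textit{Step 1: $\epsilon<1/12$.} From $v\le w/3$, $p<1$ and $\rho\le1/5$ we get $\epsilon\le\chi/3\le\frac25(1+\epsilon)$. Thus $\epsilon\le2/3$ and $E\le5/3$, so $\chi\le2$ and $n-\chi^2/6>0$. Eliminating $p$ from \eqref{ab} and using $\tau\le1$,
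\[
\epsilon\le\tau\,\Phi(E,\rho),\qquad \Phi=\frac43\left(\frac{\chi}{1+E+\chi}\right)^2\frac{\chi}{n-\chi^2/6}.
\]
Both fractions increase with $E$ and with $\rho$, as one sees on dividing numerator and denominator by $E$. Hence $\epsilon\le\Phi(\frac53,\frac15)=\frac{72}{539}<0.14$. This gives $E<1.14$ and $\rho<0.14$, and a second application gives $\epsilon\le\Phi(1.14,0.14)<0.083<1/12$.

\textit{Step 2: a bound on $h^3-1$.} Now $E\le h<13/12$ and $\chi\le Eh$, so $\chi^2/6\le E^2/5\le n/10$. Since $1+E+\chi\ge n$,
\begin{equation}\label{eps}
\epsilon\le\frac{4\tau}{3}\,\frac{h^3E^3}{n^2(n-E^2/5)} .
\end{equation}
The arithmetic-geometric mean inequality gives $n^3\ge27E^2$. With $h^3<1.28$, \eqref{eps} then implies $\epsilon<E/10$. As $1+h+h^2<10/3$, we get $h^3<1+E/3$, and so $n+h^3<2+\frac73E$.

For $0<\epsilon<1/12$ and $0<E<13/12$ we also have
\begin{align*}
\tfrac35(11h^2-6)-h^3(1+h+h^2)&=\epsilon\left(\tfrac65-\tfrac{62}5\epsilon-15\epsilon^2-6\epsilon^3-\epsilon^4\right)>0,\\
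n^2\left(n-\tfrac15E^2\right)-\tfrac{24}5E\left(2+\tfrac73E\right)&=6\left(E-\tfrac25\right)^2\left(E+\tfrac45\right)+\tfrac35\left(E-\tfrac35\right)^2\\
&\qquad+\tfrac25E^3(3-2E)+\tfrac2{125}>0 .
\end{align*}
We multiply \eqref{eps} by $(1+h+h^2)(n+h^3)$ and use the last three inequalities. With $A=1+5\tau/6$, the result is
\begin{equation}\label{key}
(h^3-1)(n+h^3)<\tau E^2\left(\tfrac{11}6h^2-1\right)\le E^2(Ah^2-1).
\end{equation}

\textit{Step 3: conclusion.} Let $k=(1+\rho)^2\in[1,h^2]$. By \eqref{Gamma} and \eqref{ab},
\[
\Gamma\le p\,(E+hk),\qquad 1+(1+\tau)w^2\ge p^2\,(n+AE^2k).
\]
It suffices to show that $(E+hk)^2-AE^2k<n$. The left side increases with $k$, because $2h(E+hk)\ge4E^2>AE^2$. At $k=h^2$ the required inequality is \eqref{key}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}]
The bound on $D$ is in Lemma~\ref{local}, and the upper bounds are in Theorem~\ref{upper}. Formula \eqref{exact} applies by Lemmas~\ref{signs} and~\ref{local}.

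Let $a=\sqrt{1+\tau}$, and let $w_*$ be a point where $N/r$ is largest. There $x=1$ and $\Gamma=2w_*$, so Lemma~\ref{algebra} gives $(4-a^2)w_*^2<1$. We claim that
\[
\Gamma<\sqrt{1+a^2w^2}\qquad\text{for }0<w\le w_* .
\]
Where $x\le1$ this is Lemma~\ref{algebra}. Where $x>1$, \eqref{Gx} gives $\Gamma<2w$, and $4w^2<1+a^2w^2$ because $w\le w_*$. Consequently
\[
\frac M{\eta_c}<\max_{w>0}\ w\exp\left(-\int_0^w\frac{2\,d\bar w}{\sqrt{1+a^2\bar w^2}}\right)
=\frac1{\sqrt{4-a^2}}\left(\frac{2-a}{2+a}\right)^{1/a}=\frac1{\mathcal B(\tau)},
\]
the maximum being attained at $w=(4-a^2)^{-1/2}$. The integral form shows that $\mathcal B$ decreases with $\tau$. The lower bound in \eqref{angles} follows from \eqref{beta} and $N>N_S$.
\end{proof}

For the observer of~\cite{Cunha}, $\tilde R=15M$ and $\sin^2\beta_S=0.104$. Then \eqref{angles} gives
\begin{equation}
-5.6\%<\delta_r<0
\end{equation}
for all $\alpha>0$ and $\gamma\ne0$, on both the main and the secondary branches.

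\subsection{Non-monotone couplings}

Equation \eqref{horizon} holds for any $f$, so the energy density at the horizon is negative whenever $f'(\phi_H)\neq0$. We now show that this does not force the shadow to shrink.

\begin{theorem}\label{larger}
There exist a smooth coupling function $f$ and a static BH of the corresponding theory with $f'(\phi_H)\ne0$ and $\eta_c>3\sqrt3M>0$.
\end{theorem}

We prescribe $\psi(r)$, solve for the metric, and recover $f$ at the end. Reconstruction of the coupling is a familiar device (see e.g.~\cite{EI}). Here it must be carried out with no scalar potential and with $s>0$.

\begin{proof}
Choose a smooth function $j$ on $[2,\infty)$ such that $0<j\le1$ for $r>2$, and
\[
j=(r-2)^2\ \text{ near } r=2,\qquad j(3)=1,\qquad j=\tfrac12\ \text{ for } r\ge4 .
\]
For a small parameter $\mu>0$ set
\[
u=\mu\,\frac{r^2\,\partial_rj}{6(r-2)},\qquad \partial_r\psi=-\frac{ru}{4},
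\]
so that $v=up$. Near $r=2$ we have $u=\mu r^2/3$.

\textit{Step 1: the metric.} Let $B=p^2$ and $P=py$. Then $q=1-B$ and $h=1+uB$, and we use \eqref{C} to \textit{define} $s=2Ph-q(1+uP)$. Equations \eqref{XY} become
\begin{equation}\label{BP}
\begin{aligned}
\left(h-\tfrac12uq\right)r\,\partial_rB&=q-s+qB\,\partial_r(ru),\\
r\,\partial_r(Ph)&=-s-\tfrac12r\,\partial_rB+\frac{Ph}{B}\left(\tfrac12r\,\partial_rB-P\right).
\end{aligned}
\end{equation}
At $\mu=0$ they are solved by the Schwarzschild metric of unit mass, $B=1-2/r$, $P=1/r$.

With $\zeta=r-2$, $B=\zeta\hat B$ and $U=(\hat B,P)$, the system has the Briot-Bouquet form $\zeta\,\partial_\zeta U=\mathcal F(\zeta,U,\mu)$. The function $\mathcal F$ is analytic near $\zeta=\mu=0$, $U=(\frac12,\frac12)$, and
\[
\mathcal F(0,U,0)=\left(1-P-\hat B,\ \frac{P(1-2P)}{2\hat B}\right).
\]
This vanishes at $U=(\frac12,\frac12)$, where its Jacobian $\mathcal J$ has the double eigenvalue $-1$. There is therefore a local solution, analytic in $(\zeta,\mu)$, which reduces to Schwarzschild at $\mu=0$.\footnote{Rescale $\zeta\to\lambda\zeta$ and apply the analytic implicit function theorem at $(\lambda,\mu)=(0,0)$ to $\zeta\partial_\zeta U-\mathcal F(\lambda\zeta,U,\mu)$. This maps series $\sum U_i\zeta^i$ with $\sum(1+i)|U_i|<\infty$ to series with absolutely summable coefficients. Its linearization acts on $U_i$ by the matrix $i-\mathcal J$, whose inverse exists for all $i\geq0$ and is $O(1/(1+i))$.} For small $\mu$ it extends to $[2,4]$, smoothly in $(r,\mu)$.

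Define $N$ by $\partial_r\ln N=P/(rB)$, normalized for now by $N(4)^2=1/2$. The second equation in \eqref{BP} forces $r\,\partial_rB=2P$ at $r=2$. Hence $N^2$ is smooth with a simple zero there, and the horizon is regular.

\textit{Step 2: the scalar field and the coupling.} Differentiating \eqref{C} and using \eqref{EN} and \eqref{Er} gives the Bianchi identity, which holds whatever the sign of $s$:
\begin{equation}\label{Bianchi}
\partial_r(N^2r^2s)=-\tfrac12N^2r^4\GB\,\partial_r\psi=\mu\,\partial_rj\ \frac{N^2r}{r-2}\ \frac{r^6\GB}{48}.
\end{equation}
Both fractions are $1+O(\mu)$ uniformly on $[2,4]$. Also $\int_2^r|\partial_rj|\,dr$ is bounded by a constant times $j(r)$. Therefore
\begin{equation}\label{sfirst}
s=\frac{\mu j}{r(r-2)}\,\big(1+O(\mu)\big),
\end{equation}
and $s/B$ is smooth and positive on $[2,4]$.

For $r\ge4$ we have $v=0$, so $K$ and $N^2r^2s$ are constant. Thus $s=\sigma w^2$ with $\sigma=\mu/2+O(\mu^2)$. The solution continues as an asymptotically flat FJNW exterior with $M=1+O(\mu)$, and we rescale $N$ so that $N(\infty)=1$.

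Define $\phi$ by $\partial_r\phi=-(2/r)\sqrt{s/B}$ and $\phi(\infty)=0$. Its derivative never vanishes on $[2,\infty)$. Hence $f(\phi(r))=\psi(r)$ defines a smooth function on $[0,\phi_H]$, constant near $0$, which we extend smoothly to the real line. Equation \eqref{Bianchi} is now equivalent to \eqref{Ephi}, so we have an exact static BH. It has $f'(\phi_H)\ne0$ because $u(2)\ne0$.

\textit{Step 3: the shadow.} Since $\rho=O(\mu)$, formula \eqref{exact} applies. Away from the horizon, and to first order in $\mu$, we have $\rho=vp$. Equations \eqref{Gamma} and \eqref{C} then read
\[
\Gamma=p+w-vpw+3vp^2,\qquad (p+w-vpw)^2=1+w^2+s .
\]
Hence $\Gamma=\sqrt{1+w^2+s}+3vp^2+O(\mu^2)$, uniformly for $r\ge5/2$.

At $\mu=0$ the maximum of \eqref{exact} is unique and non-degenerate, and lies at $w=1/\sqrt3$. Its displacement contributes only at second order, so
\[
\ln\frac{3\sqrt3M}{\eta_c}=\int_0^{1/\sqrt3}\left[\frac{s}{(1+w^2)^{3/2}}+\frac{6vp^2}{1+w^2}\right]dw+O(\mu^2).
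\]
The integral can be evaluated on the Schwarzschild background. With $z=1/r$ one has $p^2=1-2z$, $w=z/p$, $\sqrt{1+w^2}=(1-z)/p$ and $dw=(1-z)\,dz/p^3$. Also $6vp=-\mu z\,\partial_zj$, and $s$ is given by \eqref{sfirst}. The integral becomes
\[
\mu\int_0^{1/3}\left[\frac{z^2j}{(1-2z)(1-z)^2}-\frac{z\,\partial_zj}{1-z}\right]dz .
\]
Integrating by parts and returning to $r$, we find
\begin{equation}\label{first}
\ln\frac{\eta_c}{3\sqrt3M}=\mu\left[\frac{j(3)}2-\int_3^\infty\frac{j\,dr}{r(r-2)}\right]+O(\mu^2).
\end{equation}
For our $j$ the bracket is at least $\frac12-\frac12\ln3+\frac14\ln2>0.12$. The theorem follows on taking $\mu$ small.
\end{proof}

As a check, the weakly coupled EdGB solution corresponds to $j=(1-8/r^3)^2$ and $\mu=\tau/6$. The bracket in \eqref{first} is then $-4397/21870$, the value that follows from the perturbative metric of~\cite{YS}.

\section{Discussion}\label{discussion}

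For static BHs, the two findings of~\cite{Cunha} now have counterparts that hold throughout the parameter space. The EdGB shadow is always smaller than the Schwarzschild one, and the deficit remains at the level of a few percent however small $\gamma$ is. The suggested inequality for the Komar energy holds as well, and on every sphere. The whole allowed band is narrower than the observational resolution of about $6\%$ considered in~\cite{Cunha}. Conversely, a non-rotating BH with $\eta_c/M$ outside $[4.918,5.197]$ would be incompatible with all convex monotone couplings at once.

The two hypotheses on $f$ have different roles. Monotonicity fixes the sign of the deviation, and Theorem~\ref{larger} shows that it cannot simply be dropped. We make no claim about the stability of those examples. Convexity limits the size of the deviation, because it makes $|f'|$ largest at the horizon, where regularity bounds it. The much larger deficits found numerically in~\cite{Yang} occur for a coupling that is not convex.

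The upper bound in \eqref{band} is approached as $\tau\to0$, where the two bounds meet. The lower bound is not claimed to be optimal. At small coupling it allows a deficit of $\frac12(\ln3-1)\tau\simeq0.049\,\tau$, whereas the EdGB value is $4397\tau/131220\simeq0.034\,\tau$. The best constant at $\tau=1$ remains open. So does the comparison with Kerr for rotating solutions, for which the evidence at finite coupling is still numerical.

\begin{small}
\begin{thebibliography}{99}

\bibitem{Kanti} P.~Kanti, N.~E.~Mavromatos, J.~Rizos, K.~Tamvakis and E.~Winstanley, \textit{Dilatonic black holes in higher curvature string gravity}, Phys.\ Rev.\ D \textbf{54} (1996) 5049, arXiv:hep-th/9511071.

\bibitem{KKR} B.~Kleihaus, J.~Kunz and E.~Radu, \textit{Rotating black holes in dilatonic Einstein-Gauss-Bonnet theory}, Phys.\ Rev.\ Lett.\ \textbf{106} (2011) 151104.

\bibitem{Cunha} P.~V.~P.~Cunha, C.~A.~R.~Herdeiro, B.~Kleihaus, J.~Kunz and E.~Radu, \textit{Shadows of Einstein-dilaton-Gauss-Bonnet black holes}, arXiv:1701.00079.

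\bibitem{AY} D.~Ayzenberg and N.~Yunes, \textit{Black hole shadow as a test of general relativity: quadratic gravity}, Class.\ Quant.\ Grav.\ \textbf{35} (2018) 235002.

\bibitem{KPZ} R.~A.~Konoplya, T.~Pappas and A.~Zhidenko, \textit{Einstein-scalar-Gauss-Bonnet black holes: Analytical approximation for the metric and applications to calculations of shadows}, arXiv:1907.10112.

\bibitem{CHR} P.~V.~P.~Cunha, C.~A.~R.~Herdeiro and E.~Radu, \textit{Spontaneously scalarized Kerr black holes in extended scalar-tensor-Gauss-Bonnet gravity}, Phys.\ Rev.\ Lett.\ \textbf{123} (2019) 011101.

\bibitem{APK} G.~Antoniou, A.~Papageorgiou and P.~Kanti, \textit{Constraining modified gravity theories with scalar fields using black-hole images}, arXiv:2210.17533.

\bibitem{Yang} H.~Yang, \textit{Shadows and images of black holes with purely nonlinear scalarization}, arXiv:2611.22586.

\bibitem{Hod} S.~Hod, \textit{Upper bound on the radii of black-hole photonspheres}, Phys.\ Lett.\ B \textbf{727} (2013) 345.

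\bibitem{CGP} M.~Cveti\v{c}, G.~W.~Gibbons and C.~N.~Pope, \textit{Photon spheres and sonic horizons in black holes from supergravity and other theories}, Phys.\ Rev.\ D \textbf{94} (2016) 106005.

\bibitem{YL} R.-Q.~Yang and H.~L\"u, \textit{Universal bounds on the size of a black hole}, arXiv:2001.00027.

\bibitem{BCL} R.~Ballesteros, M.~C\'ardenas and E.~Lescano, \textit{Non-closed scalar charge in four-dimensional Einstein-scalar-Gauss-Bonnet black hole thermodynamics}, arXiv:2510.08686.

\bibitem{FJNW} I.~Z.~Fisher, Zh.\ Eksp.\ Teor.\ Fiz.\ \textbf{18} (1948) 636; A.~I.~Janis, E.~T.~Newman and J.~Winicour, Phys.\ Rev.\ Lett.\ \textbf{20} (1968) 878.

\bibitem{PS} K.~Prabhu and L.~C.~Stein, \textit{Black hole scalar charge from a topological horizon integral in Einstein-dilaton-Gauss-Bonnet gravity}, arXiv:1805.02668.

\bibitem{EI} K.~K.~Ernazarov and V.~D.~Ivashchuk, \textit{The problem of reconstruction for static spherically-symmetric 4D metrics in scalar-Einstein-Gauss-Bonnet model}, arXiv:2503.00244.

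\bibitem{YS} N.~Yunes and L.~C.~Stein, \textit{Non-spinning black holes in alternative theories of gravity}, Phys.\ Rev.\ D \textbf{83} (2011) 104002.

\end{thebibliography}
\end{small}

\end{document}
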